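\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\imps}{IMPS}
\DeclareMathOperator{\mps}{MPS}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xn}{\mathfrak{n}}
\newcommand{\xc}{\mathfrak{c}}
\newcommand{\xp}{\mathfrak{p}}

\title{Short proofs on images of polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

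\begin{document}
\maketitle

\begin{abstract}
Harris, Micha{\l}ek and Sert\"oz gave an algorithm for the canonical representation of the image of a polynomial map, and showed that site-independent matrix product states need not form a closed set. We give simpler proofs of both theorems. The first follows from a condition that is checked at one vertex of the output tree at a time. The second follows from the ranks of two $4\times4$ matrices. The second argument extends to every bond dimension and to any number of sites greater than two.
\end{abstract}

\section{Introduction}

The image of a polynomial map is obtained from its closure by removing some subvarieties, putting back smaller ones, and so on. These steps can be recorded in a tree.

For example, let $f:\PP^2\dashrightarrow\PP^2$ send $[x:y:z]$ to $[u:v:w]=[xz:xy:z^2]$. To get the image, remove the lines $u=0$ and $w=0$ from the plane and put back the points $[0:0:1]$ and $[0:1:0]$. The root of the tree is the plane, its children are the two lines, and the children of each line are the restored points lying on it.

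Harris, Micha{\l}ek and Sert\"oz \cite{HMS} prove two main results on this subject. The first is that their algorithm \texttt{TotalImage} terminates and returns this tree. The second answers a question of Hackbusch: a limit of site-independent matrix product states in $\imps(2,4,3)$ can fail to be a matrix product state of the same format, even a site-dependent one. They extend this to any odd number $q\geq3$ of sites. We reprove both results in full (Theorems~\ref{thm:alg}, \ref{thm:243} and \ref{thm:general}), without using any result of \cite{HMS}. We first compare our proofs with the earlier ones.

\subsection{The algorithm}

The proof of \cite[Theorem 3.13]{HMS} first establishes, by induction on dimension, a parity statement about longest paths in the tree. It asserts that this statement survives the cleaning of the tree. It then compares the tree with the canonical representation by a second induction. Barakat and Lange-Hegermann \cite{BL} justify a similar iteration for affine varieties, but their output need not be canonical. Canonical trees of prime ideals appear earlier in the work of Manubens and Montes \cite{MM}.

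We replace the statement about paths by its version at a single vertex, condition \eqref{eq:star} below. This condition holds by construction, each cleaning move preserves it, and it determines the cleaned tree. Neither induction is needed. The geometric input, Lemma~\ref{lem:frame}, is that of \cite{HMS}. We prove it by the same method, and add a proof that the required linear sections exist.

\subsection{Non-closedness}

Here the work lies in showing that a limit tensor is not a matrix product state. The proof of \cite[Theorem 4.5]{HMS} invokes the theorem that $2\times2$ matrix multiplication has tensor rank seven. For longer cycles, \cite[Theorem 4.6]{HMS} invokes an exponential lower bound on tensor rank.

Landsberg, Qi and Ye \cite{LQY} had settled the site-dependent question by computing the Lie algebra of a stabilizer; see also \cite{BLF}. Czapli\'nski, Micha{\l}ek and Seynnaeve \cite{CMS} determine all $k,q$ for which $\imps(2,k,q)$ is closed, using a Gr\"obner basis computation when $q=3$. The argument closest to ours is that of Christandl, Gesmundo, Lysikov and Steffan \cite[Section 3]{CGLS}. They exclude certain site-dependent limits by combining conciseness with a lemma on the compressibility of matrix multiplication.

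Our proof exhibits one invertible slice of the limit and one slice of rank one. It needs no bound on tensor rank, no stabilizer, no machine computation and no separate check of conciseness. The rest of the limit tensor need not even be computed. The same argument treats $\imps(r,k,q)$ for all $r\ge2$, $k\ge r^2$ and $q\ge3$, over $\RR$ and $\CC$.

The ingredients have precedents. Forcing the matrices at a site to form a basis is a step in \cite{LQY} and \cite{HMS}. The formula for the ranks of slices of matrix multiplication is classical, and the block structure behind it is used in \cite{BCL} and \cite{BG}. The weights $(0,1,\dots,1,2)$ in Theorem~\ref{thm:general} are those of the Coppersmith--Winograd tensor \cite{CW}, and an analogous degeneration of Gorenstein algebras appears in \cite{HJNY}. Our contribution is to choose a site-independent curve on which two slices decide the question.

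\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:image} treats the algorithm, and Section~\ref{sec:mps}, which is independent of it, treats matrix product states. Section~\ref{sec:examples} contains two examples.

\section{Preliminaries}\label{sec:prelim}

In this section and the next we work over $\CC$ with the Zariski topology. Varieties are irreducible.

Let $X\subset\PP^n$ be a closed subvariety. Let $f=[f_0:\dots:f_m]:X\dashrightarrow\PP^m$ be given by forms of equal degree, with common zero locus $B\subsetneq X$. We write $f(Z)$ for $f(Z\setminus B)$, and we take preimages in $X\setminus B$. The set to be computed is $S=f(X)$.

We use the following textbook facts \cite[Chapter I, \S\S7--9]{Mum}.
\begin{enumerate}
\item[(F1)] The projection $\pi:\PP^n\times\PP^m\to\PP^m$ is a closed map.
\item[(F2)] A proper closed subset of a variety has smaller dimension. If a hyperplane $H$ does not contain the projective variety $Z$, then every component of $Z\cap H$ has dimension $\dim Z-1$.
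\item[(F3)] If $U\to Y$ is a dominant morphism of varieties, then $\delta=\dim U-\dim Y\geq0$. Every component of every fiber has dimension at least $\delta$, and some nonempty fiber has pure dimension $\delta$.
\end{enumerate}

\section{The image as a tree}\label{sec:image}

\subsection*{Constructible sets and their trees}

Put $S_i=S$ for even $i$ and $S_i=\PP^m\setminus S$ for odd $i$. In a rooted tree, the root has depth $0$, and $V(\xn)$ denotes the label of a vertex $\xn$.

\begin{definition}\label{def:tree}
The \emph{canonical representation} of $S$ is the sequence
\[
V_0=\overline S,\qquad V_{i+1}=\overline{V_i\cap S_{i+1}}.
\]
The \emph{constructible tree} of $S$ has its root labeled by $\overline S$. A vertex $\xn$ of depth $i$ has one child for each irreducible component of $\overline{V(\xn)\cap S_{i+1}}$, labeled by that component.
\end{definition}

These are the notions of \cite{HMS} with the recursion written out: the subtree at $\xn$ is the tree of $V(\xn)\cap S_i$. Since closure commutes with finite unions, the labels at depth $i$ have union $V_i$. In particular every component of $V_i$ is among them. Moreover $V_i\cap S_i=V_i\setminus(V_{i+1}\cap S_{i+1})$. So if the tree has finite depth $\ell$, then
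\[
S=V_0\setminus(V_1\setminus(\cdots\setminus V_\ell)).
\]

\subsection{The algorithm of Harris, Micha{\l}ek and Sert\"oz}

The subroutine \texttt{Frame} takes a closed subvariety $Z\subset X$ not contained in $B$. Put $Y=\overline{f(Z)}$.

\medskip
\noindent\textbf{Procedure} \texttt{Frame}$(Z)$.
\begin{enumerate}
\item Choose a linear section $Z'$ of $Z$ with $\dim Z'=\dim Y$ and $\overline{f(Z')}=Y$.
\item Let $\Gamma\subset\PP^n\times\PP^m$ be the graph of $f$ on $Z'\setminus B$, and let $E=\overline\Gamma\setminus\Gamma$.
\item Return the irreducible components of $\pi(E)$.
\end{enumerate}
As sets, $\overline\Gamma$ is the blow-up of $Z'$ along $(f_0,\dots,f_m)$ and $E=\overline\Gamma\cap(B\times\PP^m)$ is its exceptional divisor.

\begin{lemma}\label{lem:frame}
A section $Z'$ as in step 1 exists. For any such section, $\pi(E)$ is closed and
\[
Y\setminus S\subset\pi(E)\subsetneq Y.
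\]
\end{lemma}

\begin{proof}
Let $\delta=\dim Z-\dim Y$. By (F3), choose a fiber $F$ of $Z\setminus B\to Y$ of pure dimension $\delta$, and a point $z\in F$. Cut successively by $\delta$ hyperplanes through $z$, each containing no component of the current section of $Z$ or of $\overline F$. This is possible because, by (F2), these components have positive dimension before each cut. The resulting section $Z'$ has pure dimension $\dim Y$, and $Z'\cap F$ is finite. On a component of $Z'$ through $z$, the map $f$ thus has a nonempty finite fiber. By (F3) the image closure of this component has dimension $\dim Y$, so it is $Y$.

Now let $Z'$ be any section as in step 1. By (F1), $\pi(E)$ is closed and $\pi(\overline\Gamma)=Y$. Since $\pi(\Gamma)\subset S$, we get $Y\setminus S\subset\pi(E)$. Finally, $E$ contains no component of $\overline\Gamma$, so $\dim E<\dim\Gamma\le\dim Y$. Hence $\pi(E)\ne Y$.
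\end{proof}

\noindent\textbf{Procedure} \texttt{TotalImage}$(f)$.
\begin{enumerate}
\item Start with one unprocessed vertex, carrying $X$.
\item While there is an unprocessed vertex, carrying $Z$ say, process it as follows.
\begin{enumerate}
\item Label it by $\overline{f(Z)}$, and give it a child labeled $W$ for each $W$ in \texttt{Frame}$(Z)$.
\item Below each such $W$, create one unprocessed child for each irreducible component of $\overline{f^{-1}(W)}\subset X$, carrying that component.
\end{enumerate}
\item Clean the tree and return it.
\end{enumerate}
The components in step 2(b) are not contained in $B$, and $f$ maps them into $W$.

\subsubsection{The cleaning moves}

Cleaning means applying the following moves, in any order, until neither applies.
\begin{enumerate}
\item[(C1)] If $\xn$ has a child $\xn'$ with $V(\xn')=V(\xn)$, move the children of $\xn'$, with their subtrees, to the parent of $\xn$. Then delete $\xn$ and its remaining descendants.
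\item[(C2)] If the label of $\xn$ is contained in the label of a sibling, delete $\xn$ and its descendants.
\end{enumerate}
In (C1) the vertex $\xn$ is never the root, because all other labels lie in the set $\pi(E)\subsetneq\overline S$ computed at the root.

\subsubsection{Correctness}

\begin{theorem}[{\cite[Theorem 3.13]{HMS}}]\label{thm:alg}
For all choices of linear sections and cleaning moves, \texttt{TotalImage} terminates and returns the constructible tree of $S$. In particular it yields the canonical representation of $S$.
\end{theorem}

\begin{proof}
In step 2 every vertex receives finitely many children. By Lemma~\ref{lem:frame}, the dimension of the labels drops from each even depth to the next along every branch. So step 2 ends. Cleaning ends because each move deletes a vertex.

Let $A(\xn)$ be the union of the labels of the children of $\xn$. We claim that from the end of step 2 onwards, every vertex $\xn$, of depth $i$ say, satisfies
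\begin{equation}\label{eq:star}
V(\xn)\cap S_{i+1}\ \subset\ A(\xn)\ \subset\ V(\xn). \tag{$*$}
\end{equation}

\emph{Step 2 establishes \eqref{eq:star}.} For even $i$ this is Lemma~\ref{lem:frame}. For odd $i$ and $W=V(\xn)$, we have $A(\xn)=\overline{f(f^{-1}(W))}=\overline{W\cap S}$.

\emph{Cleaning preserves \eqref{eq:star}.} Move (C2) does not change $A$ at any surviving vertex. Move (C1) preserves the parity of all depths, and changes $A$ only at the parent $\xp$ of $\xn$. There the term $V(\xn)=V(\xn')$ of the union is replaced by its subset $A(\xn')$. If $\xp$ has depth $j$, then $\xn'$ has depth $j+2$. So \eqref{eq:star} at $\xn'$ says that this replacement loses no point of $S_{j+1}$.

\emph{Condition \eqref{eq:star} determines the cleaned tree.} Let $\xn$ have depth $i$ and let $\xc$ be a child of $\xn$. Since (C1) does not apply, $A(\xc)$ is a finite union of proper closed subsets of the irreducible set $V(\xc)$. Hence $V(\xc)\setminus A(\xc)$ is dense in $V(\xc)$, and by \eqref{eq:star} at $\xc$ it lies in $S_{i+1}$. Thus $V(\xc)\subset\overline{V(\xn)\cap S_{i+1}}$. Together with \eqref{eq:star} at $\xn$, this gives
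\[
A(\xn)=\overline{V(\xn)\cap S_{i+1}}.
\]
Since (C2) does not apply, the labels of the children of $\xn$ are the irreducible components of this set, each occurring once. The root is labeled $\overline S$, so the tree is that of Definition~\ref{def:tree}.
\end{proof}

\begin{corollary}
The image is closed exactly when the output consists of the root alone.
\end{corollary}

\begin{proof}
The labels of the children of the root are the components of the closure of $\overline S\setminus S$.
\end{proof}

\section{Limits of site-independent matrix product states}\label{sec:mps}

Let $\KK$ be $\RR$ or $\CC$, and let $q\geq3$. Limits are Euclidean, so the sets shown below to be non-closed are not Zariski closed either. We write $E_{ij}$ for the matrix units.

\begin{definition}
A tensor $T\in(\KK^k)^{\otimes q}$ lies in $\mps(r,k,q)$ if there are matrices $M_{i,s}\in\KK^{r\times r}$, for $1\le i\le k$ and $1\le s\le q$, with
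\[
T[i_1,\dots,i_q]=\tr(M_{i_1,1}\cdots M_{i_q,q}).
\]
It lies in $\imps(r,k,q)$ if one can take $M_{i,s}=M_i$ independent of the site $s$. We then write $T=\psi_q(M_1,\dots,M_k)$.
\end{definition}

The first set is denoted $\mps((r,\dots,r),(k,\dots,k),q)$ in \cite{HMS}, and it contains the second. The second is stable under multiplication by $\lambda>0$, as one sees by multiplying every $M_i$ by $\lambda^{1/q}$.

For $w\in\{1,\dots,k\}^{q-2}$, the \emph{slice} $T_w$ is the $k\times k$ matrix $(T[i,j,w])_{i,j}$.

\begin{lemma}\label{lem:slices}
If $T\in\mps(r,r^2,q)$ has an invertible slice, then the rank of every slice of $T$ is divisible by $r$.
\end{lemma}

\begin{proof}
Write $T[i,j,w]=\tr(X_iY_jZ_w)$, where $Z_w$ is the product of the last $q-2$ matrices. A linear relation among the $X_i$ is a relation among the rows of every slice, and a relation among the $Y_j$ is one among the columns. So both families are bases of $\KK^{r\times r}$. As the trace pairing is nondegenerate, $T_w$ is then a matrix of the linear map $Y\mapsto YZ_w$. This map acts on the $r$ rows of $Y$ separately, so its rank is $r\cdot\rank Z_w$.
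\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{HMS}}]\label{thm:243}
Some curve $c:(0,1]\to\imps(2,4,3)$ converges, as $t\to0$, to a tensor outside $\mps(2,4,3)$. In particular $\imps(2,4,3)$ is not closed.
\end{theorem}

\begin{proof}
Take
\[
c(t)=t^{-1}\,\psi_3\bigl(E_{11}-E_{22},\ E_{12},\ tE_{21},\ tE_{11}\bigr).
\]
Every product of three factors from $\{E_{11}-E_{22},\,E_{12}\}$ is either $E_{11}-E_{22}$ or strictly upper triangular, so it has trace zero. Hence $c(t)$ is polynomial in $t$ and has a limit $c(0)$. Two of its slices are
\[
c(t)_1=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&-1&0&0\\1&0&0&t\end{pmatrix},
\qquad
c(t)_4=\begin{pmatrix}1&0&0&t\\0&0&t&0\\0&0&0&0\\t&0&0&t^2\end{pmatrix}.
\]
At $t=0$ the first is invertible and the second has rank one. By Lemma~\ref{lem:slices}, $c(0)\notin\mps(2,4,3)$.
\end{proof}

The next theorem contains \cite[Theorem 4.6]{HMS}, which is the case $r=2$, $k=4$ and $q$ odd.

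\begin{theorem}\label{thm:general}
Let $r\ge2$, $k\ge r^2$ and $q\ge3$. Some curve $c:(0,1]\to\imps(r,k,q)$ converges, as $t\to0$, to a tensor outside $\mps(r,k,q)$. In particular neither set is closed.
\end{theorem}

\begin{proof}
We may assume $k=r^2$. Indeed, for larger $k$ we append zero matrices, and a representation of the enlarged limit would restrict to a representation of the original one.

Choose an invertible real $r\times r$ matrix $P$ with $\tr P^q=0$. For instance, let $P$ act on $\CC\oplus\RR^{r-2}$ as multiplication by $z$ on the first summand and as the identity on the second, where $z^q=1-r/2+\sqrt{-1}$. Extend $N_1=P$ to a basis $N_1,\dots,N_{k-1}$ of the hyperplane $\{N:\tr(NP^{q-1})=0\}$, and choose $N_k$ with $\tr(N_kP^{q-1})=1$. Put
\[
c(t)=t^{-2}\,\psi_q(N_1,\ tN_2,\ \dots,\ tN_{k-1},\ t^2N_k).
\]
By cyclicity of the trace, every negative power of $t$ occurs with a coefficient $\tr(N_iP^{q-1})$ with $i<k$. These vanish, so $c(t)$ is polynomial in $t$.

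Let $\Delta=\diag(1,t,\dots,t,t^2)$, a $k\times k$ matrix of determinant $t^k$. Then
\begin{align*}
c(t)_{(1,1,\dots,1)}&=t^{-2}\Delta G\Delta, & G_{ij}&=\tr(N_iN_jP^{q-2}),\\
c(t)_{(k,1,\dots,1)}&=\Delta H\Delta, & H_{ij}&=\tr(N_iN_jN_kP^{q-3}).
\end{align*}
The matrix $G$ is invertible, since $(N_i)$ and $(N_jP^{q-2})$ are both bases. The first slice has the constant determinant $\det G$, so it remains invertible at $t=0$. The second slice tends to $H_{11}E_{11}=E_{11}$, which has rank one. By Lemma~\ref{lem:slices}, $c(0)\notin\mps(r,k,q)$.
\end{proof}

\begin{remark}
Written out in full, the limit in Theorem~\ref{thm:243} is
\[
\sum_{\sigma\in\mathfrak S_3}\sgn(\sigma)\,e_{\sigma(1)}\otimes e_{\sigma(2)}\otimes e_{\sigma(3)}
+e_1\otimes e_1\otimes e_4+e_1\otimes e_4\otimes e_1+e_4\otimes e_1\otimes e_1 .
\]
Substituting $e_1/3$ for $e_4$ gives, up to relabeling, the tensor $\lambda$ studied as a degeneration of matrix multiplication in \cite{CLVW}. The fourth basis vector is what makes Lemma~\ref{lem:slices} applicable.
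\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A frame removed by cleaning}

Let $f:\PP^2\dashrightarrow\PP^1$ be $[x:y:z]\mapsto[xz:yz]$, which is surjective. As a section take any line, other than $z=0$, that misses $[0:0:1]$. It meets $z=0$ in a point $[a:b:0]$, and \texttt{Frame} returns $p=[a:b]$. Step 2 produces the path $\PP^1\to p\to p$. This tree depends on the section, but it satisfies \eqref{eq:star}. One move (C1) leaves the root alone.

\subsection{The limit tensor of Harris, Micha{\l}ek and Sert\"oz}

Lemma~\ref{lem:slices} and its proof remain valid if ``slice'' is read throughout as ``linear combination of slices'': replace $Z_w$ by the same combination. In this form it also handles the tensor $D$ used in \cite[Theorem 4.5]{HMS}. That tensor has entry $1$ at the indices
\[
123,\quad 231,\quad 312,\quad 432,\quad 324,\quad 243
\]
and entry $0$ elsewhere. The sum of slices $D_2+D_3=E_{31}+E_{43}+E_{12}+E_{24}$ is a permutation matrix, while $D_1=E_{23}$ has rank one. Hence $D\notin\mps(2,4,3)$.

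\end{document}
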